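\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm,algorithmic}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\title{\huge On the Fundamental Limits of Adaptive Sensing for Arbitrary Sparsity Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive sensing can recover some structured sparse signals at amplitudes far below those that non-adaptive sensing requires. Its limits have been found for a handful of structures, such as trees and blocks, each by a separate argument. Here we find them for every structure, up to factors that are polylogarithmic in the sparsity $k$ and independent of the dimension. For any family of supports, and signals of unknown signs and magnitudes, the smallest amplitude at which the support can be recovered from adaptive linear measurements of total energy $m$ and noise variance $\sigma^2$ is $\sqrt{\sigma^2Q/m}$, up to such factors. Here $Q$ is the number of noiseless questions ``is coordinate $i$ nonzero?'' needed to identify a member of the family. The lower bound follows from a simulation theorem: for a suitable distribution of amplitudes, the entire transcript of any adaptive strategy can be generated from a nearly proportional number of these questions. Thus there is no structure for which compressive measurements need substantially less energy than sampling one coordinate at a time. We also characterize the structures that have dimension-free thresholds, and we determine the minimax squared error of adaptive sensing over every union of coordinate subspaces, again up to powers of $\log k$.
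\end{abstract}

\begin{IEEEkeywords}
Adaptive sensing, compressive sensing, membership queries, minimax lower bounds, structured sparsity.
\end{IEEEkeywords}

\section{Introduction}

Sparse signals can be acquired more efficiently if each measurement is chosen in the light of earlier ones, or if something is known about where the nonzeros may lie. A basic problem in sparse inference is to determine how much these two resources achieve together.

In the standard model, an unknown $\bx\in\RR^n$ is observed through
\begin{equation}\label{eqn:obs}
y_j=\langle\ba_j,\bx\rangle+z_j,\qquad z_j\sim\mathcal N(0,\sigma^2),\qquad \sum_j\|\ba_j\|_2^2\le m,
\end{equation}
where $\ba_j$ may depend on the earlier observations. One wishes to find the support $\cS(\bx)=\{i:x_i\ne0\}$, given that the nonzeros have magnitude at least $\mu$. If the support can be any set of size $k$, then $\mu$ must be at least of order $\sqrt{\sigma^2n/m}$, and adaptivity gains only a logarithmic factor \cite{ACD,Castro,MN}.

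Structure can change this. Soni and Haupt \cite{SH11,SH} showed that when the support is a rooted subtree of a binary tree, the threshold lies between constant multiples of $\sqrt{\sigma^2k/m}$ and $\sqrt{\sigma^2(k/m)\log k}$, whatever the dimension. They asked for a characterization of the structures that share this freedom from $n$, and they left open the limits of estimation in squared error. Krishnamurthy, Sharpnack and Singh \cite{KSS} also pointed to the lack of a characterization of when structure permits recovery of weak signals.

This paper gives a characterization for an arbitrary family of supports, under the amplitude model of \cite{SH}. We first describe the combinatorial quantity that governs the answer.

\subsection{Adaptive Sensing and Membership Queries}

Let $S\subseteq[n]=\{1,\dots,n\}$ be unknown. A \emph{query algorithm} is a randomized procedure that adaptively asks questions ``is $i\in S$?'' and receives exact answers \cite{Angluin}. For a family $\cF$ of subsets of $[n]$, let $Q(\cF)$ be the least $q$ such that some algorithm making at most $q$ queries outputs $S$ with probability at least $2/3$, for every $S\in\cF$. For rooted subtrees, top-down search gives $Q\le 2k+1$.

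T\'anczos and Castro \cite{TC} observed that a query algorithm becomes a sensing strategy when each query is replaced by a statistical test. We use the following version of their principle, which is proved in the Appendix. Throughout, $c$ and $C$ denote positive constants that depend only on their subscripted parameters, if any.

\begin{lemma}\label{lem:upper}
Let $k\ge2$ and $\alpha\in(0,1/2)$, and consider an algorithm making at most $q\ge1$ queries. There is a sensing strategy of energy at most $C_\alpha(\sigma^2/\mu^2)\,q\log k$ that reproduces the run of the algorithm on $\cS(\bx)$ with probability at least $1-\alpha$, for every $\bx$ with at most $k$ nonzeros, all of magnitude at least $\mu$. The strategy can be chosen either to measure one coordinate at a time, or to take at most $C_\alpha k\log^2(kq)$ measurements.
\end{lemma}

Such strategies use little of the freedom in \eqref{eqn:obs}. A general strategy can mix many coordinates, accumulate weak evidence about all of them and their signs, and combine them coherently later. Our aim is to show that this never helps by much.

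\subsection{Problem Statement}

\subsubsection{Signal Model}
A \emph{structure} is any family $\cF$ of at least two subsets of $[n]$. We write $k$ for the size of its largest member and assume $k\ge2$. The associated signal classes are
\begin{align*}
\cX_\mu(\cF)&=\{\bx:\ \cS(\bx)\in\cF,\ |x_i|\ge\mu\text{ for all }i\in\cS(\bx)\},\\
\mathcal U(\cF)&=\{\bx:\ \cS(\bx)\in\cF^{\downarrow}\},
\end{align*}
where $\cF^\downarrow$ consists of all subsets of members of $\cF$. The first is the class of \cite{SH} with trees replaced by $\cF$. The second is the union of subspaces used in model-based compressive sensing \cite{BCDH}.

\subsubsection{Sensing Strategies}
A \emph{strategy of energy $m$} takes an arbitrary finite number $N$ of measurements. Each $\ba_j$ is a measurable function of $y_1,\dots,y_{j-1}$ and of a random seed, and $\sum_j\|\ba_j\|_2^2\le m$ always holds. This includes the strategies of \cite{SH}, which take $m$ measurements of unit norm. The \emph{transcript} consists of the seed and the observations.

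\subsubsection{Observation Noise}
The $z_j$ are independent of one another and of the seed. We write $\PP_\bx$ and $\EE_\bx$ for probability and expectation over the transcript when the signal is $\bx$.

\subsubsection{The Estimation Tasks}
The minimax risk of support recovery is
\[
\cR^*(\cF,\mu,m)=\inf\ \sup_{\bx\in\cX_\mu(\cF)}\PP_\bx\big(\widehat S\ne\cS(\bx)\big),
\]
where the infimum is over strategies of energy $m$ and estimators $\widehat S$. The \emph{threshold} $\mu^*(\cF,m)$ is the infimum of the $\mu$ with $\cR^*\le1/4$. For signal estimation, $\varepsilon^*(\cF,m)$ is the infimum of the $\varepsilon$ for which some strategy of energy $m$ and some estimator satisfy $\PP_\bx(\|\widehat\bx-\bx\|_2^2\le\varepsilon)\ge3/4$ for all $\bx\in\mathcal U(\cF)$.

\subsection{Summary of Our Contributions}

Our first result locates the threshold of every structure.

\begin{theorem}\label{thm:support}
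Let $\cF$ be any structure, let $Q=Q(\cF)$, and let $\gamma\in(0,1/2)$. Then
\begin{align}
\mu\le \frac{c_\gamma}{\log k}\sqrt{\sigma^2\,\frac Qm}
&\quad\Longrightarrow\quad \cR^*(\cF,\mu,m)\ge\gamma,\label{eqn:nec}\\
\mu\ge C_\gamma\sqrt{\sigma^2\,\frac Qm\,\log k}
&\quad\Longrightarrow\quad \cR^*(\cF,\mu,m)\le\gamma.\label{eqn:suf}
\end{align}
If $m\ge C_\gamma k\log^2(kQ)$ is an integer, then \eqref{eqn:suf} is achieved with $m$ measurements of unit norm.
\end{theorem}

The substance is in \eqref{eqn:nec}, which follows from a converse to Lemma~\ref{lem:upper}.

\begin{theorem}[Simulation]\label{thm:sim}
For every $k\ge2$ and $\alpha\in(0,1/2)$ there is a symmetric distribution $\nu$ on $\{\xi\in\RR:|\xi|\ge1\}$, with second moment at most $3$, that has the following property. For every $n$, $\mu$, $\sigma$ and every strategy of energy $m$, there is a query algorithm making at most
\[
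\frac{C}{\alpha}\,\log^2\!\Big(\frac k\alpha\Big)\,\frac{m\mu^2}{\sigma^2}
\]
queries whose output, for every $S\subseteq[n]$ with $|S|\le k$, is within total variation distance $\alpha$ of the transcript of the strategy on the random signal $x_i=\mu\,\xi_i\mathbf 1_{\{i\in S\}}$. Here the $\xi_i$ are independent with law $\nu$.
\end{theorem}

Theorem~\ref{thm:sim} refers to no structure and no loss function. It therefore turns any lower bound for randomized query algorithms into a lower bound for adaptive sensing, whether the task is exact recovery, approximate recovery or detection. It also has a consequence for the design of sensing systems.

\begin{corollary}\label{cor:coord}
If some strategy of energy $m$ recovers the support with error probability at most $1/4$ on $\cX_\mu(\cF)$, then so does a strategy of energy $Cm\log^3k$ that measures one coordinate at a time.
\end{corollary}

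For estimation, let $Q_j(\cF)$ be the least $q$ such that some algorithm making at most $q$ queries leaves fewer than $j$ elements of $S$ unqueried with probability at least $2/3$, for every $S\in\cF^\downarrow$. Put
\[
V(\cF)=\max_{1\le j\le k}\ j\,Q_j(\cF).
\]

\begin{theorem}\label{thm:mse}
For every structure $\cF$ and every $m>0$,
\[
\frac{c}{\log^2k}\cdot\frac{\sigma^2V(\cF)}m\ \le\ \varepsilon^*(\cF,m)\ \le\ C\log^4k\cdot\frac{\sigma^2V(\cF)}m .
\]
\end{theorem}

Table~\ref{tab} lists some values of $Q$. In Section~\ref{sec:eval} we use the theorems to answer the two questions from \cite{SH}. A structure has a dimension-free threshold exactly when it contains no large sunflower. For tree-sparse signals with $2\log_2(n+1)\le k\le\sqrt n$, the quantity $V$ has order $nk/\log n$.

\begin{table}[t]
\caption{Query complexity of some structures. In each case $\mu^*$ equals $\sqrt{\sigma^2Q/m}$ up to a factor $O(\log k)$.}
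\label{tab}
\centering
\begin{tabular}{|l|c|}
\hline
Structure & Order of $Q$\\ \hline
All sets of size $k\le n/2$ & $n$\\
Rooted subtrees of size $k\le(n+1)/2$ in a nearly complete binary tree & $k$\\
One of $n/k$ disjoint blocks of size $k$ & $n/k$\\
Connected sets of size $k\le\sqrt n$ in the $\sqrt n\times\sqrt n$ grid & $n/k$\\
Root-to-leaf paths in the complete $d$-ary tree with $k$ levels, $d\ge2$ & $kd$\\ \hline
\end{tabular}
\end{table}

\subsection{Relations to Existing Works}

For unstructured signals, lower bounds appear in \cite{ACD,Castro} and matching procedures in \cite{MN,ACST}. Lower bounds for adaptive linear measurements of structured signals are known for trees \cite{SH}, contiguous blocks \cite{BKRS}, clusters of small cut size \cite{KSS}, and intervals, stars and submatrices \cite{CT}. Those proofs select a hard subfamily and bound divergences within it. For their particular structures they can have better logarithmic factors than \eqref{eqn:nec}, but they do not give a matching bound for a general family.

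The closest works are \cite{TC} and \cite{CT}. The first introduces the general passage from query algorithms to coordinate-wise sensing and proves its near optimality, among coordinate-wise strategies, for a list of structures. The second shows that when all nonzeros equal $+\mu$, compressive measurements lower the threshold for intervals by a factor of order $\sqrt k$. The influence of signs on detection is studied in \cite{AC}. Corollary~\ref{cor:coord} shows that when signs and magnitudes are unknown, no structure permits a gain that is polynomial in $k$.

Several of our tools have precedents. Priors that match in their moments or low frequencies are standard in minimax theory \cite{LNS,CJ}. Proving lower bounds by simulating a rich model with a decision tree is the idea behind lifting theorems in communication complexity \cite{GPW}. Noisy queries to single bits are studied in \cite{FRPU,BB}. To our knowledge, the new ingredients are a single amplitude law that has sparse imitations at all scales, and a resampling scheme that passes between these imitations while an adaptive strategy runs.

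\subsection{Organization}

Section~\ref{sec:main} proves the three theorems. Section~\ref{sec:eval} evaluates $Q$ and $V$ in specific cases, and Section~\ref{sec:conc} discusses extensions and limitations. The Appendix constructs the amplitude laws and proves Lemma~\ref{lem:upper}.

\section{Proofs of Main Results}\label{sec:main}

A coordinate that has received a small energy $t$ has in effect been seen through noise of variance at least $1/t$. At that resolution, a suitable heavy-tailed law that is \emph{never} zero looks like a law that is nonzero with probability only about $t$. A simulator can draw from this second law, and it needs to ask whether $i\in S$ only when the draw is nonzero.

The next lemma, proved in the Appendix, supplies these laws. Let $g_t$ be the $\mathcal N(0,1/t)$ density and $\delta_u$ the point mass at $u$.

\begin{lemma}\label{lem:ladder}
There is an absolute constant $C_0\ge1$ with the following property. For $k\ge2$ and $\alpha\in(0,1/2)$, set
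\[
L=\log(k/\alpha),\quad D=\lceil15L\rceil,\quad K=C_0L^2,\quad
t_\ell=4^{\ell+1-D}/K\ \ (0\le\ell<D),\quad t_D=\infty .
\]
There are symmetric probability measures $\nu_0=\delta_0,\ \nu_1,\dots,\nu_D=\nu$ and a positive measure $\tau$ on $\RR$ such that:
\begin{enumerate}
\item[(i)] $\nu$ is carried by $\{|\xi|\ge1\}$, $\nu(\{1\})\ge1/3$, $\int\xi^2d\nu\le3$, and $\int\xi^2d\nu_\ell\le6$ for all $\ell$;
\item[(ii)] $p_\ell\triangleq\nu_\ell(\RR\setminus\{0\})\le4^{\ell-D}=Kt_{\ell-1}$ for $1\le\ell\le D$;
\item[(iii)] $\tau(\RR)\le\alpha/(20kD)$, and $|(\nu_\ell-\nu)*g_t|\le\tau*g_t$ pointwise, for all $\ell$ and all finite $0<t\le t_\ell$.
\end{enumerate}
\end{lemma}

We also need a change of measure in one coordinate. Write $\bx^{i\to\zeta}$ for $\bx$ with its $i$-th entry replaced by $\zeta$. Let $e_{i,j}=\sum_{s\le j}a_{s,i}^2$ be the energy placed on coordinate $i$ by the first $j$ measurements.

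\begin{lemma}\label{lem:change}
If $\sigma=1$, then for every event $A$,
\[
\PP_{\bx^{i\to\zeta}}(A)\le2\,\PP_\bx(A)+(\zeta-x_i)^2\,\EE_\bx[e_{i,N}].
\]
\end{lemma}
\begin{proof}
Let $f$ and $f'$ be the densities of $\PP_\bx$ and $\PP_{\bx^{i\to\zeta}}$. Pointwise, $f'\le2f+2(\sqrt{f'}-\sqrt f)^2$. The integral $\int(\sqrt{f'}-\sqrt f)^2$ is at most the Kullback--Leibler divergence $\int f\log(f/f')$ \cite[Lemma 2.4]{Tsybakov}. By the chain rule, that divergence equals $\frac12(\zeta-x_i)^2\EE_\bx[e_{i,N}]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sim}}

After rescaling, we may take $\mu=\sigma=1$ and energy $T=m\mu^2/\sigma^2$. The simulator draws the seed itself, and our bounds hold for each value of the seed, so we may assume that the strategy is deterministic. Let $\nu$ be as in Lemma~\ref{lem:ladder}.

\subsubsection{The Simulator}
For a partial transcript $\by=(y_1,\dots,y_j)$, define the likelihood
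\[
\Lambda(\bx,\by)=\prod_{s\le j}g_1\big(y_s-\langle\ba_s,\bx\rangle\big).
\]
Thus $\int_A\Lambda(\bx,\by)\,d\by=\PP_\bx(A)$ for every event $A$ determined by $\by$. Define also
\[
A_{j,i,\ell}=\{e_{i,j-1}\le t_{\ell-1}<e_{i,j}\}.
\]
This event is determined by $y_1,\dots,y_{j-1}$. For fixed $i$ and $\ell$, these events are disjoint and their union over $j$ is $\{e_{i,N}>t_{\ell-1}\}$.

The simulator is Algorithm~\ref{alg}. It keeps a surrogate signal $\bx$ supported in $S$. When the energy on a coordinate is about to cross a threshold, it redraws that coordinate from its conditional law under the next prior.

\begin{algorithm}[t]
\caption{Simulating a sensing strategy with membership queries to $S$.}
\label{alg}
\begin{algorithmic}
\STATE Initialize $\bx=\mathbf 0$ and let $\by$ be empty
\FOR{$j=1,\dots,N$}
\STATE Compute $\ba_j$ from $\by$
\FOR{$i=1,\dots,n$ and, for each $i$, $\ell=1,\dots,D$}
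\IF{$A_{j,i,\ell}$ holds}
\STATE Draw $\zeta$ from the law proportional to $\Lambda(\bx^{i\to\zeta},\by)\,\nu_\ell(d\zeta)$
\STATE If $\zeta=0$, set $x_i=0$; otherwise \textbf{query} $i$ and set $x_i=\zeta\,\mathbf 1_{\{i\in S\}}$
\ENDIF
\ENDFOR
\STATE Draw $y_j\sim\mathcal N(\langle\ba_j,\bx\rangle,1)$ and append it to $\by$
\ENDFOR
\STATE Output $\by$
\end{algorithmic}
\end{algorithm}

Call a pass through the inner loop the \emph{update} $(j,i,\ell)$, and call it \emph{active} if $A_{j,i,\ell}$ holds. At any fixed step of the algorithm, the \emph{level} $\ell_i(\by)$ is the number of active updates of $i$ so far. It is a function of the current $\by$. An active update $(j,i,\ell)$ raises this level from $\ell-1$ to $\ell$, and whenever $\by$ has length $j$ we have $e_{i,j}\le t_{\ell_i(\by)}$.

\subsubsection{Comparison with a Fixed Prior}
Fix $S$ with $|S|\le k$. Coordinates outside $S$ are zero unless stated otherwise. Let $\by$ have length $j$. As a function of $x_i$, the likelihood is either constant or a positive multiple of a translate of $g_{e_{i,j}}$. Hence Lemma~\ref{lem:ladder}(iii) gives
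\begin{equation}\label{eqn:one}
\Big|\int\Lambda(\bx^{i\to\zeta},\by)\,(\nu_\ell-\nu)(d\zeta)\Big|\le\int\Lambda(\bx^{i\to\zeta},\by)\,\tau(d\zeta)
\qquad\text{if }e_{i,j}\le t_\ell ,
\end{equation}
for every $\bx\in\RR^n$. For $U\subseteq S$, put
\[
\pi_\by^U=\bigotimes_{i\in U}\nu_{\ell_i(\by)},\qquad \bar\nu^U=\bigotimes_{i\in U}(\nu+\tau).
\]
All of these measures are positive, so we can apply \eqref{eqn:one} to one coordinate after another. This yields
\begin{equation}\label{eqn:dom}
\int\Lambda(\bx,\by)\,\pi_\by^U(d\bx_U)\le\int\Lambda(\bx,\by)\,\bar\nu^U(d\bx_U),
\end{equation}
for any values of the coordinates outside $U$. The prior on the right does not depend on $\by$, which will allow us to integrate over $\by$ in spite of adaptivity. Its total mass satisfies
\begin{equation}\label{eqn:mass}
\bar\nu^U(\RR^U)\le(1+\tau(\RR))^k\le1+\alpha/10\le2 .
\end{equation}

\subsubsection{An Invariant}
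At an active update $(j,i,\ell)$, write
\[
Z_r=\int\Lambda(\bx^{i\to\zeta},\by)\,\nu_r(d\zeta),\qquad r\in\{\ell-1,\ell\}.
\]
These positive quantities do not depend on $x_i$. For the analysis only, if $i\in S$ we raise a \emph{flag} with probability $1-\min\{1,Z_\ell/Z_{\ell-1}\}$, just before $\zeta$ is drawn. Flags do not affect the simulator.

At each step, let $G$ be the law of $(\by,\bx_S)$ restricted to the event that no flag has yet been raised. We claim that, as measures,
\begin{equation}\label{eqn:inv}
G(d\by,d\bx_S)\le\Lambda(\bx,\by)\,\pi_\by^S(d\bx_S)\,d\by .
\end{equation}
Initially both sides are the same point mass. Drawing $y_j$ multiplies both sides by $g_1(y_j-\langle\ba_j,\bx\rangle)\,dy_j$. Inactive updates, and updates with $i\notin S$, change neither side.

It remains to consider an update with $i\in S$, on the event $A_{j,i,\ell}$. By \eqref{eqn:inv}, the marginal of $G$ on $(\by,\bx_{S\setminus i})$ is at most $Z_{\ell-1}\,d\pi_\by^{S\setminus i}\,d\by$. After the flag has been decided, the unflagged part of this marginal is at most
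\begin{equation}\label{eqn:marg}
Z_\ell\ d\pi_\by^{S\setminus i}\,d\by .
\end{equation}
The new $x_i$ has conditional law $\Lambda(\bx,\by)\,\nu_\ell(dx_i)/Z_\ell$. Multiplying \eqref{eqn:marg} by this law gives \eqref{eqn:inv} with the new level, which proves the claim.

Next we bound the probability of a flag. On $A_{j,i,\ell}$ we have $e_{i,j-1}\le t_{\ell-1}$, so \eqref{eqn:one} applies to both $\nu_{\ell-1}$ and $\nu_\ell$. By \eqref{eqn:inv}, \eqref{eqn:one} and \eqref{eqn:dom}, the first flag is raised at this update with probability at most
\[
\int_{A_{j,i,\ell}}\int|Z_{\ell-1}-Z_\ell|\ d\pi_\by^{S\setminus i}\,d\by
\le2\iint\PP_{\bx^{i\to\zeta}}(A_{j,i,\ell})\,\tau(d\zeta)\,d\bar\nu^{S\setminus i}.
\]
By disjointness and \eqref{eqn:mass}, the sum over $j$ is at most $4\tau(\RR)$. Summing over $i\in S$ and $\ell$ gives
\begin{equation}\label{eqn:flag}
\Pr(\text{some flag is raised})\le4kD\,\tau(\RR)\le\alpha/5 .
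\end{equation}

\subsubsection{Counting the Queries}
Let $W$ be the number of queries made while no flag has been raised. Updates with $\ell=D$ contribute at most $T/t_{D-1}=KT$, since no more coordinates than that can receive energy above $t_{D-1}$.

Now let $\ell<D$, and let $w_{j,i,\ell}$ be the probability that update $(j,i,\ell)$ contributes to $W$. Given the state, an active update makes a query with probability $Z'_\ell/Z_\ell$, where
\[
Z_\ell'=\int_{\zeta\ne0}\Lambda(\bx^{i\to\zeta},\by)\,\nu_\ell(d\zeta).
\]
If $i\in S$, then \eqref{eqn:marg} gives
\[
w_{j,i,\ell}\le\int_{A_{j,i,\ell}}\int Z'_\ell\ d\pi_\by^{S\setminus i}\,d\by .
\]
If $i\notin S$, then $x_i=0$, and $Z_\ell\ge\frac34\Lambda(\bx,\by)$ because $p_\ell\le1/4$. In that case \eqref{eqn:inv} gives the same bound with an extra factor $4/3$.

We apply \eqref{eqn:dom} and integrate over $\by$. When $i\in S$, we also insert an integral over $x_i$, using $(\nu+\tau)(\{1\})\ge1/3$. In both cases we obtain
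\[
w_{j,i,\ell}\le3\int\mathbf 1_{\{x_i\in\{0,1\}\}}\int_{\zeta\ne0}\PP_{\bx^{i\to\zeta}}(A_{j,i,\ell})\,\nu_\ell(d\zeta)\ \bar\nu^S(d\bx_S).
\]
For $x_i\in\{0,1\}$, symmetry of $\nu_\ell$ gives $\int(\zeta-x_i)^2\nu_\ell(d\zeta)\le7$. Summing over $j$ and then applying Lemma~\ref{lem:change} to the event $\{e_{i,N}>t_{\ell-1}\}$, we find
\[
\sum_jw_{j,i,\ell}\le3\int\EE_\bx\Big[2p_\ell\mathbf 1_{\{e_{i,N}>t_{\ell-1}\}}+7e_{i,N}\Big]\,\bar\nu^S(d\bx_S).
\]
Since $p_\ell\le Kt_{\ell-1}$ and the thresholds grow by factors of four, $\sum_\ell p_\ell\mathbf 1_{\{e>t_{\ell-1}\}}\le\frac43Ke$ for every $e\ge0$. Together with $\sum_ie_{i,N}\le T$ and \eqref{eqn:mass}, this shows that
\begin{equation}\label{eqn:count}
\EE[W]\le KT+6\Big(\frac83K+7D\Big)T=(17K+42D)\,T .
\end{equation}

\subsubsection{Putting the Results Together}
Let $q=2(17K+42D)T/\alpha$, which is at most $CL^2T/\alpha$. Stop the simulator, with an arbitrary output, if it is about to exceed $q$ queries. This happens only if a flag is raised or $W>q$, and the latter event has probability at most $\alpha/2$ by \eqref{eqn:count}.

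Let $A$ be any set of transcripts. Using \eqref{eqn:flag}, then \eqref{eqn:inv} and \eqref{eqn:dom} at the last step, and finally \eqref{eqn:mass}, we get
\[
\Pr(\text{output}\in A)\le\frac\alpha5+\frac\alpha2+\int\PP_\bx(A)\,d\bar\nu^S
\le\alpha+\int\PP_\bx(A)\,d\nu^{\otimes S}.
\]
As this holds for every $A$, the total variation distance is at most $\alpha$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:support} and Corollary~\ref{cor:coord}}

Suppose that a strategy of energy $m$ and an estimator have error probability at most $\gamma$ on $\cX_\mu(\cF)$. Apply Theorem~\ref{thm:sim} with $\alpha=(1/2-\gamma)/2$. For $S\in\cF$, the random signal in that theorem always belongs to $\cX_\mu(\cF)$. The estimator applied to the simulated transcript therefore returns $S$ with probability at least $1/2+\alpha$. By Hoeffding's inequality, the most frequent output of $\lceil\alpha^{-2}\rceil$ independent runs is $S$ with probability at least $2/3$. Hence
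\begin{equation}\label{eqn:Qbound}
Q\le C_\gamma\,\frac{m\mu^2}{\sigma^2}\log^2k ,
\end{equation}
which proves \eqref{eqn:nec}.

For \eqref{eqn:suf}, repeat an optimal query algorithm $C_\gamma$ times to reduce its error to $\gamma/2$, and apply Lemma~\ref{lem:upper} with $\alpha=\gamma/2$. Taking the coordinate-wise version of the lemma and using \eqref{eqn:Qbound} proves Corollary~\ref{cor:coord}.

Finally, a measurement with vector $\ba\neq\mathbf 0$ can be reproduced from $\lceil\|\ba\|_2^2\rceil$ measurements with vector $\ba/\|\ba\|_2$, by averaging, rescaling and adding independent noise. The number of unit-norm measurements needed is thus at most the energy plus the number of original measurements. For the second version of Lemma~\ref{lem:upper} and large enough $C_\gamma$, each of these is at most $m/2$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:mse}}

\subsubsection{Lower Bound}
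Suppose that squared error $\varepsilon>0$ is achieved with probability at least $3/4$. Fix $j\le k$, set $\mu^2=5\varepsilon/j$, and let $\widehat S=\{i:|\widehat x_i|\ge\mu/2\}$. If $\bx$ has support $S\in\cF^\downarrow$ and nonzeros of magnitude at least $\mu$, then each element of $\widehat S\triangle S$ contributes at least $\mu^2/4$ to the squared error. So $|\widehat S\triangle S|<j$ with probability at least $3/4$.

Simulate the strategy by Theorem~\ref{thm:sim} with $\alpha=1/12$, and then query all of $\widehat S$ if $|\widehat S|\le2k$. With probability at least $2/3$, fewer than $j$ elements of $S$ remain unqueried. Multiplying the resulting bound on $Q_j$ by $j$ gives
\begin{equation}\label{eqn:V}
V(\cF)\le C\,\frac{m\varepsilon}{\sigma^2}\log^2k+2k^2 .
\end{equation}

To absorb the last term, place independent $\mathcal N(0,\sigma^2k/m)$ entries on a member of $\cF$ of size $k$. Given any transcript, the posterior is Gaussian and its precision matrix has trace at most $2m/\sigma^2$. At least $d=\lceil k/2\rceil$ eigenvalues of this matrix are therefore at most $4m/(\sigma^2k)$. Among balls of a given radius, a Gaussian measure gives the most mass to the one centered at its mean \cite{Anderson}. It follows that
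\[
3/4\le\Pr\big(\chi^2_d\le4m\varepsilon/(\sigma^2k)\big).
\]
The Chernoff bound gives $\Pr(\chi_d^2\le d/10)\le1/2$, so $k^2\le80\,m\varepsilon/\sigma^2$. Substituting into \eqref{eqn:V} proves the lower bound.

\subsubsection{Upper Bound}
Let $\varepsilon=C'\sigma^2V(\cF)\log^3(k)/m$ for a large constant $C'$, and let $J$ be the set of powers of two in $[1,k]$. For each $j\in J$, repeat the algorithm defining $Q_j$ a total of $O(\log k)$ times, so that it fails with probability at most $1/(20k)$. Run the repeated algorithm through Lemma~\ref{lem:test} of the Appendix, with $\mu^2=\varepsilon/j$ and $\rho=1/(30k^2)$.

The random set $S'$ in that lemma belongs to $\cF^\downarrow$ and is independent of the algorithm's coins, so the algorithm's guarantee applies to it. Thus, except with probability $3/(20k)$, every coordinate answered ``yes'' in run $j$ is in $\cS(\bx)$, and fewer than $j$ coordinates with $x_i^2\ge\varepsilon/j$ fail to be answered ``yes''. This holds for all $j\in J$ except with probability $3/20$. The expected energy is at most
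\[
C\sum_{j\in J}\frac{\sigma^2j}{\varepsilon}\,Q_j\log^2k\le\frac m{40}.
\]
We abort if the energy is about to exceed $m/2$, which has probability at most $1/20$.

Let $\widehat S$ be the set of all coordinates answered ``yes'', and suppose that none of these failures occurs. Then $\widehat S$ misses no coordinate with $x_i^2\ge\varepsilon$. For each $j\ge2$ in $J$, the missed coordinates with $\varepsilon/j\le x_i^2<2\varepsilon/j$ have total squared magnitude at most $2\varepsilon$. The remaining nonzeros have $x_i^2<2\varepsilon/k$ and also contribute at most $2\varepsilon$. Hence $\sum_{i\notin\widehat S}x_i^2\le2\varepsilon|J|$.

Abort if $|\widehat S|>k$. Otherwise estimate each coordinate of $\widehat S$ by a direct measurement of energy $m/(2k)$, and estimate the others by zero. With probability at least $19/20$, this adds at most $40\sigma^2k^2/m$ to the squared error. Since $Q_j\ge k-j+1$, we have $V(\cF)\ge k^2/4$. The total squared error is therefore at most $C\sigma^2V(\cF)\log^4(k)/m$ with probability at least $3/4$. \hfill$\square$

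\section{Evaluation for Specific Structures}\label{sec:eval}

\subsection{Dimension-Free Thresholds}

A \emph{sunflower} is a collection of distinct sets whose pairwise intersections all equal one set, the core. The parts outside the core are its petals. Let $\Delta(\cF)\ge2$ be the largest size of a sunflower in $\cF$.

\begin{corollary}\label{cor:sun}
Every structure satisfies $\Delta/6\le Q\le k^2\Delta$, and hence
\[
\frac{c\,\Delta}{\log^2k}\ \le\ \frac{m\,\mu^*(\cF,m)^2}{\sigma^2}\ \le\ Ck^2\Delta\log k .
\]
In particular, over any collection of structures, $m(\mu^*)^2/\sigma^2$ is bounded by a function of $k$ alone if and only if $\Delta$ is. It is bounded by a polynomial in $k$ if and only if $\Delta$ is.
\end{corollary}

\begin{proof}
Let $S$ be uniform on a largest sunflower, and fix the coins of an algorithm making $q$ queries. Its run on the core touches at most $q$ petals. On all the other members it follows that same run, so it is correct on at most one of them. Thus $(Q+1)/\Delta\ge2/3$, which gives $Q\ge\Delta/6$.

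The upper bound follows the argument of Erd\H{o}s and Rado \cite{ER}. Let $F$ be the set of elements of $S$ found so far. Choose a maximal collection of members $S'\supsetneq F$ of $\cF$ whose differences $S'\setminus F$ are disjoint. It has at most $\Delta$ members, so all these differences can be examined with $k\Delta$ queries. If $S\ne F$, then maximality ensures that a new element of $S$ is found. At most $k$ such rounds identify $S$.
\end{proof}

\subsection{The Entries of Table~\ref{tab}}

The lower bounds in the first four rows come from sunflowers. For unstructured sets, fix $k-1$ elements and vary the last. For subtrees, \cite[Appendix]{SH} exhibits a subtree of size $k-1$ with $k$ one-node extensions. For blocks, and for horizontal segments in the grid, there are at least $n/(2k)$ disjoint members. The upper bounds are immediate except in the grid. There, $\lceil2n/k\rceil$ random queries find an element of $S$ with probability at least $2/3$, and a further $4k\le4n/k$ queries explore its component.

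In the last row sunflowers have size only $d$, and the difficulty accumulates along the search. Clearly $Q\le kd$. For the converse, replace each query by queries down the path to the requested node, skipping known answers and stopping at the first ``no''. Do the same for the leaf that is output. A correct run with $q$ queries then finds the path by probing only children of known nodes, and receives at most $q$ negative answers. For a uniformly random path, the number of negative answers needed in such a search is a sum of $k-1$ independent uniform variables on $\{0,\dots,d-1\}$. This sum is symmetric about its mean, so $Q\ge(k-1)(d-1)/2$.

\subsection{Estimation of Tree Sparse Signals}

\begin{corollary}\label{cor:tree}
Let $\cF$ consist of the rooted subtrees of size $k$ in the complete binary tree with $n=2^h-1$ nodes, where $2h\le k\le\sqrt n$. Then $V(\cF)=\Theta(nk/\log n)$. Hence $\varepsilon^*(\cF,m)$ equals $\sigma^2nk/(m\log n)$ up to powers of $\log k$.
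\end{corollary}

\begin{proof}
Every set of $r=\lfloor k/h\rfloor$ leaves belongs to $\cF^\downarrow$. If this set is uniformly random, then $q$ queries find at most $qr/2^{h-1}$ of its elements in expectation. So $Q_{\lceil r/2\rceil}\ge2^{h-1}/3$, and $V\ge c\,nk/h$.

For the upper bound, call a node \emph{low} if it lies in the last $\lfloor h/4\rfloor$ levels. Call the subtrees formed by the last $\lfloor h/2\rfloor$ levels \emph{cells}. A rooted subtree that contains a low node contains at least $h/4$ nodes of its cell. Therefore at most $4k/h$ cells contain low elements of $S$.

Given $j$, query all nodes that are not low. Then query $u=\lceil12nk/(hj)\rceil$ uniformly random nodes, and finally the whole cell of each low element found. The first and last stages cost $O(2^{3h/4}+(k/h)2^{h/2})=O(n/h)$ queries. A cell with $b$ low elements of $S$ contributes at most $b\exp(-bu/n)\le n/u$ unqueried elements in expectation. The expected total is at most $j/3$, so Markov's inequality gives $Q_j\le u+O(n/h)$. Thus $jQ_j=O(nk/h)$.
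\end{proof}

\section{Discussion and Conclusions}\label{sec:conc}

\subsection{The Roles of Compression and Amplitudes}

For the classes $\cX_\mu(\cF)$, compression can greatly reduce the number of measurements, but it reduces the required energy by at most a power of $\log k$. Up to that factor, designing an adaptive sensing strategy is the same problem as designing a noiseless search.

The bounds of Theorem~\ref{thm:support} differ by a factor $(\log k)^{3/2}$. The factor $\sqrt{\log k}$ in \eqref{eqn:suf} also appears in the known lower bounds for unstructured signals \cite{Castro,CT}. We do not know whether the logarithm in \eqref{eqn:nec} can be removed.

Our lower bound uses the freedom of both signs and magnitudes in $\cX_\mu(\cF)$. It does not need signals of large norm, because the prior of Theorem~\ref{thm:sim} has $\EE\|\bx\|_2^2\le3k\mu^2$. Unknown signs are essential, by the results of \cite{CT} for intervals. Whether Theorem~\ref{thm:support} holds when all nonzeros are exactly $\pm\mu$ remains open.

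The criterion for a dimension-free threshold does not depend on these choices. To see this, run Algorithm~\ref{alg} with $D=1$, $\nu=\delta_1$ and $t_0=(\alpha/(40k))^2$. Property (iii) of Lemma~\ref{lem:ladder} then holds by \eqref{eqn:shift} and \eqref{eqn:pointwise} below, and at most $T/t_0$ queries are made. So even for the signals $\bx=\mu\mathbf 1_S$, recovery requires $m\mu^2/\sigma^2\ge cQ/k^2$, and the two equivalences in Corollary~\ref{cor:sun} remain valid.

\subsection{Implications for Signal Estimation}

For tree-sparse signals whose nonzeros all exceed the recovery threshold, squared error $O(\sigma^2k^2/m)$ is attainable \cite{SH}. Corollary~\ref{cor:tree} shows that without an amplitude condition, the error is within logarithmic factors of the unstructured rate $\sigma^2nk/m$ \cite{ACD,ACST}. Theorem~\ref{thm:mse} identifies the reason for all structures. Estimation is governed by $\cF^\downarrow$ rather than $\cF$, because the coordinates that would guide a search may be too small to see.

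\appendix[Auxiliary Material]

\subsection{Proof of Lemma~\ref{lem:ladder}}

Note that $L\ge\log4>1$, and put $\beta=1/(4L)\le1/4$. Let $\nu$ have density $\beta|\xi|^{-3-\beta}$ on $\{|\xi|>1\}$, with the remaining mass split equally between $\pm1$. The density has mass $2\beta/(2+\beta)\le1/4$ and second moment $2$. This gives the claims about $\nu$ in (i).

Fix a smooth even function $\chi:\RR\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Let $\psi$ be the real, even Schwartz function with Fourier transform $\chi$. Then $\psi_R(u)=\psi(u/R)/R$ has Fourier transform $\chi(R\omega)$.

\subsubsection{A Sparse Law with the Same Variance}
Fix $1\le\ell<D$ and let $r=2^{D+1-\ell}$, so that $4\le r\le2^{16L}$. Define
\[
f(\xi)=\beta\max\{|\xi|,r\}^{-3-\beta},\qquad
v=\int_{[-r,r]}\xi^2\,d\nu-\int_{-r}^r\xi^2f(\xi)\,d\xi .
\]
The first integral lies in $[3/4,3]$ and the second is at most $1/6$, so $0\le v\le3$. Also $\int f\le3\beta/r^2\le1/r^2$.

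Let $\kappa$ be the probability measure consisting of the density $f$, an atom of mass $v/(2r^2)$ at each of $\pm r$, and the remaining mass at $0$. Then $\kappa(\RR\setminus\{0\})\le4/r^2=4^{\ell-D}$, and $\kappa$ has the same second moment as $\nu$. The signed measure $\theta=\nu-\kappa$ is carried by $[-r,r]$. Its moments of orders $0$ through $3$ vanish, and $\int\xi^4\,d|\theta|\le6r^2$.

\subsubsection{Matching the Low Frequencies}
Let $R=C_2\sqrt L\,r$, where $C_2\ge1$. Taylor's theorem and the decay of $\psi^{(4)}$ give an absolute constant $C_1$ such that
\[
|\theta*\psi_R(u)|\le\frac{6r^2}{24}\sup_{|\xi|\le r}|\psi_R^{(4)}(u-\xi)|\le C_1r^2R^{-5}(1+|u|/R)^{-4}.
\]
On the other hand,
\[
f(u)\ge\beta(R+|u|)^{-3-\beta}\ge\beta R^{-3-\beta}(1+|u|/R)^{-4}.
\]
Since $r^\beta\le16$ and $L^{\beta/2}\le2$, we have $R^\beta\le32\,C_2^{1/4}$. Therefore
\[
\frac{|\theta*\psi_R(u)|}{f(u)}\le\frac{C_1r^2R^{\beta}}{\beta R^2}\le128\,C_1C_2^{-7/4}\le1
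\]
for a suitable absolute constant $C_2$.

Define $\nu_\ell=\kappa+(\theta*\psi_R)(u)\,du$. This measure is symmetric, has total mass one, and satisfies $0\le\nu_\ell\le2\kappa$. It has the same atom at zero as $\kappa$. This proves (i) and (ii), the case $\ell=D$ of (ii) being trivial. Moreover, the Fourier transform of
\[
\eta_\ell\triangleq\nu-\nu_\ell=\theta-\theta*\psi_R
\]
vanishes on $[-1/R,1/R]$.

\subsubsection{Smoothing}
Write $t=t_\ell$, so that $r^2t=16/K$. The last observation implies $\eta_\ell*\psi_{2R}=0$. After rescaling to unit variance,
\[
\|\eta_\ell*g_{2t}\|_1\le2\,\|g_{2t}-g_{2t}*\psi_{2R}\|_1=2\,\|g_1-g_1*\psi_{1/B}\|_1,
\qquad B^2=\frac1{8R^2t}=\frac{C_0L}{128\,C_2^2}.
\]
The function $\phi=g_1-g_1*\psi_{1/B}$ has Fourier transform $\exp(-\omega^2/2)(1-\chi(\omega/B))$, which vanishes on $[-B,B]$. For $B\ge1$, the Cauchy--Schwarz inequality and Plancherel's theorem give
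\[
\|\phi\|_1\le C\big(\|\widehat\phi\|_2+\|\widehat\phi\,'\|_2\big)\le C\exp(-B^2/4).
\]
Taking $C_0$ large, we obtain
\begin{equation}\label{eqn:tv}
\|\eta_\ell*g_{2t_\ell}\|_1\le5\exp(-10L).
\end{equation}
The same bound holds for $\eta_0=\nu-\delta_0$. Indeed,
\begin{equation}\label{eqn:shift}
\|(\delta_\xi-\delta_0)*g_{2t}\|_1\le|\xi|\,\|g_{2t}'\|_1\le|\xi|\sqrt{2t}
\end{equation}
for all $t>0$, so $\|\eta_0*g_{2t_0}\|_1\le\sqrt{6t_0}\le5\cdot2^{-D}\le5\exp(-10L)$.

\subsubsection{Pointwise Domination}
We have $g_t=g_{2t}*g_{2t}$ and $g_{2t}\le\sqrt2\,g_t$. Every finite signed measure $\eta$ therefore satisfies
\begin{equation}\label{eqn:pointwise}
|\eta*g_t|\le|\eta*g_{2t}|*g_{2t}\le\big(\sqrt2\,|\eta*g_{2t}|\big)*g_t .
\end{equation}
Let $\tau$ have density $\sqrt2\sum_{0\le\ell<D}|\eta_\ell*g_{2t_\ell}|$. By \eqref{eqn:pointwise}, the inequality in (iii) holds at $t=t_\ell$ for $\ell<D$. Convolving with a further Gaussian extends it to $t<t_\ell$, and it is trivial for $\ell=D$. Finally, \eqref{eqn:tv} gives
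\[
\tau(\RR)\le8D\exp(-10L)\le\frac{\exp(-L)}{20D}=\frac{\alpha}{20kD},
\]
because $160(16L)^2\le\exp(9L)$ for $L\ge\log4$. \hfill$\square$

\subsection{Answering Queries by Coordinate Measurements}

The following sequential test is in the spirit of \cite{TC}, but it allows nonzeros smaller than $\mu$. We assume throughout that query algorithms do not repeat queries.

\begin{lemma}\label{lem:test}
Let $k\ge2$, $\mu>0$ and $0<\rho\le1/8$, and consider an algorithm making at most $q\ge1$ queries. Its queries can be answered by measuring one coordinate at a time, so that the following holds for every $\bx$ with at most $k$ nonzeros. The expected energy is at most $C(\sigma^2/\mu^2)\,q\log(k/\rho)$. There is a random set $S'\subseteq\cS(\bx)$, independent of the algorithm's coins, such that with probability at least $1-3k\rho$ all answers agree with $S'$ and $S'$ contains every $i$ with $|x_i|\ge\mu$.
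\end{lemma}

\begin{proof}
We count energy in units of $\sigma^2/\mu^2$. Let $s^*\ge0$ be the least integer with $\rho^{2^{s^*}}\le\rho/q$. To answer query $i$, proceed through stages $s=0,\dots,s^*$. Stage $s$ estimates $x_i$ afresh with energy $8\cdot2^s\log(1/\rho)$, so its error reaches $\mu/2$ with probability at most $\rho^{2^s}$. Answer ``no'' as soon as an estimate is below $\mu/2$ in magnitude, and ``yes'' if this never happens.

Draw the noise for all potential tests in advance, and let $S'$ be the set of $i\in\cS(\bx)$ whose test would answer ``yes''. A coordinate with $|x_i|\ge\mu$ is omitted with probability at most $\sum_s\rho^{2^s}\le2\rho$. The probability that some queried zero coordinate is answered ``yes'' is at most $\rho$. This gives the stated probability.

A zero coordinate costs at most $16\log(1/\rho)$ in expectation, and any coordinate costs at most $32\log(q/\rho)$. At most $\min\{k,q\}$ nonzero coordinates are queried, and $\min\{k,q\}\log q\le q+q\log k$. The energy bound follows.
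\end{proof}

\subsection{Proof of Lemma~\ref{lem:upper}}

For the coordinate-wise version, apply Lemma~\ref{lem:test} with $\rho=\alpha/(6k)$. Abort if the energy is about to exceed $2/\alpha$ times the bound on its expectation.

For the second version we use group tests and bisection, as in compressive binary search \cite{DA,MN}. To test whether a set $I$ meets $\cS(\bx)$, measure with a vector whose entries are independent and uniform on $\{\pm4\sigma/\mu\}$ in $I$ and zero elsewhere. If $I$ misses the support, then $|y|>2\sigma$ with probability below $0.05$. Otherwise, conditioning on all signs but one shows that $|\langle\ba,\bx\rangle|\ge4\sigma$ with probability at least $1/2$, so $|y|>2\sigma$ with probability above $0.47$. Hence $O(\log(1/\rho))$ repetitions give a test with error $\rho$ and energy $O((\sigma^2/\mu^2)|I|\log(1/\rho))$.

Let $k'=\min\{k,q\}$ and $b=\lceil q/k'\rceil$. In each round, list the next $b$ queries that the algorithm would make if all answers were ``no'', or fewer if it would halt, and test the list. If the test is negative, answer ``no'' to all of them. If it is positive, find the first support element of the list by bisection, answer ``no'' to its predecessors, and answer ``yes'' to it. When all tests are correct there are at most $k'$ positive rounds and $k'+1$ negative rounds, so we allow only $2k'+1$ rounds.

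Test number $s=0,\dots,\lceil\log_2b\rceil$ of a round involves at most $2b/2^s$ coordinates. We give it error probability $\alpha2^{-s}/(6k)$. The total error probability is then at most $\alpha$, and the energy is at most
\[
C\,\frac{\sigma^2}{\mu^2}\,k'\sum_{s\ge0}\frac b{2^s}\Big(s+\log\frac{6k}\alpha\Big)\le C_\alpha\,\frac{\sigma^2}{\mu^2}\,q\log k .
\]
Each round takes at most $C_\alpha\log^2(kq)$ measurements. \hfill$\square$

\end{document}
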